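\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\nm}[2]{\|u(\cdot,#1)\|_{L^{#2}(\R)}}

\title{Asymptotic supnorm estimates for one-dimensional\\
advection-diffusion equations:\\ a short proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the large time supnorm estimate of
Barrionuevo, Oliveira and Zingano for solutions of
\[
u_t+(b(x,t)u)_x=u_{xx},\qquad x\in\R,\ t>0,
\]
with $b$ bounded. The mass of $u$ in an interval is compared with one explicit
function, using only the second derivative test and H\"older's inequality.
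The constant improves from $(3\sqrt3\,p/(2\pi))^{1/p}$ to $(ep/4)^{1/p}$.
A second comparison function gives the optimal constant $1/2$ for $p=1$.
\end{abstract}

\section{Introduction}

This note concerns the large time size of solutions to the problem
\begin{subequations}\label{P}
\begin{gather}
u_t+(b(x,t)u)_x=u_{xx},\qquad x\in\R,\ t>0,\label{pde}\\
u(\cdot,0)=u_0\in L^{p_0}(\R)\cap L^\infty(\R),\qquad 1\le p_0<\infty,
\end{gather}
\end{subequations}
where $b$ is bounded and continuously differentiable on $\R\times[0,\infty)$.
As in \cite{BOZ}, a \emph{solution} on $[0,T_*)$ is bounded on $\R\times[0,T]$
for each $T<T_*$, is classical for $t>0$ (so $u,u_t,u_x,u_{xx}$ are continuous
there), and attains $u_0$ in $L^1_{\rm loc}(\R)$. It may change sign. Solutions
exist for all time (see the end of Section~2), and we put
\begin{gather}
B(t)=\frac12\Bigl(\sup_{x\in\R}b(x,t)-\inf_{x\in\R}b(x,t)\Bigr),\\
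\B=\limsup_{t\to\infty}B(t),\qquad \U_p=\limsup_{t\to\infty}\nm{t}{p}.
\end{gather}
The main theorem of Barrionuevo, Oliveira and Zingano \cite{BOZ} asserts
that\footnote{We keep the convention $0\cdot\infty=\infty$ of \cite{BOZ}.
We take $p$ finite throughout, since there is nothing to prove for $p=\infty$.}
\begin{equation}\label{old}
\limsup_{t\to\infty}\nm{t}{\infty}\le
\Bigl(\frac{3\sqrt3}{2\pi}\,p\Bigr)^{1/p}\B^{1/p}\,\U_p,\qquad p\ge p_0 .
\end{equation}
Their proof, the only earlier one we know, rests on $L^q$ energy identities,
the sharp Nash inequality of Carlen and Loss \cite{CL}, and an interpolation
inequality for the supnorm. It iterates twice over $q=2p,4p,8p,\dots$, once at
finite times and once as $t\to\infty$, and needs a further argument to
interchange the limits in $q$ and $t$. We use none of these steps, and obtain
the following result.

\begin{main}
Every solution of \eqref{P} satisfies, for all $p\ge p_0$,
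\begin{equation}\label{new}
\limsup_{t\to\infty}\nm{t}{\infty}\le
\Bigl(\frac e4\,p\Bigr)^{1/p}\B^{1/p}\,\U_p .
\end{equation}
In particular \eqref{old} holds, since $e/4<3/4<3\sqrt3/(2\pi)$.
\end{main}

The maximum principle does not bound $u$ directly, because \eqref{pde} contains
the term $b_xu$ and $b_x$ is not controlled. This term disappears if we consider
instead the mass of $u$ in $[x-r,x+r]$. The mass vanishes at $r=0$, and
H\"older's inequality bounds it at any fixed radius $r=R$. A barrier between
these two radii bounds its slope at $r=0$, which is $2u(x,t)$.

The method is Kruzhkov's doubling of the space variable \cite{K}, applied to a
primitive of $u$. We use it in the form developed by Andrews and Clutterbuck
\cite{AC1,AC2}. In particular, Theorem~\ref{comp} below is a version on the line
of their modulus of continuity comparison for heat equations with drift
\cite{AC2}, and we claim no novelty for that principle. Le Balc'h \cite{LB} used
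the same method to get gradient bounds for equations with bounded drift in
bounded convex domains. What we add is the observation that it yields
\eqref{old}, together with the choice of barrier and radius in
Theorem~\ref{sup}. For $p=1$, the sharp bounds for fundamental solutions with
bounded drift due to Hill \cite{H} and to Qian and Zheng \cite{QZ} are also
closely related. The example in Theorem~\ref{sharp} is a smoothing of the
extremal drift in \cite{QZ}.

The proof of the Main Theorem uses no result from these papers. It consists of
Theorems~\ref{comp} and~\ref{sup} and the first paragraph of Section~3.

\section{A priori estimates}

Let $u$ be a solution on $[0,T_*)$. In this section we fix $0<t_0<T<T_*$ and
a number $\beta>0$ such that $B(t)\le\beta$ on $[t_0,T]$. Define
\[
m(x,r,t)=\frac12\int_{x-r}^{x+r}u(y,t)\,dy,\qquad r\ge0,
\]
and write $f_\pm=f(x\pm r,t)$. Then $u_\pm=m_r\pm m_x$ and
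$m_{rr}=\frac12\bigl((u_x)_+-(u_x)_-\bigr)$. Integrating \eqref{pde} over
$[x-r,x+r]$ gives $m_t+\frac12(b_+u_+-b_-u_-)=m_{rr}$, that is,
\begin{equation}\label{L}
Lm=0,\qquad
L=\partial_t-\partial_r^2+\frac{b_+-b_-}{2}\,\partial_r
+\frac{b_++b_-}{2}\,\partial_x .
\end{equation}
The coefficient of $\partial_r$ is at most $B(t)$ in absolute value. This leads
to a comparison principle.

\begin{theorem}\label{comp}
Let $R>0$, and let $\phi(r,t)$ be smooth on $[0,R]\times[t_0,T]$, with
\begin{equation}\label{super}
\phi_t\ge\phi_{rr}+\beta\,|\phi_r|,\qquad \phi(0,t)=0 .
\end{equation}
Suppose that $|m|\le\phi$ on the faces $t=t_0$ and $r=R$ of
$Q=\R\times[0,R]\times[t_0,T]$. Then
\[
\nm{t}{\infty}\le\phi_r(0,t),\qquad t_0\le t\le T .
\]
\end{theorem}

\begin{proof}
Take $N>\sup|b|$, $\varepsilon>0$ and either sign, and set
\[
z=\pm m-\phi-\varepsilon w,\qquad w=\sqrt{1+x^2}+Nt .
\]
We have $Lm=0$, $L\phi\ge0$ and $Lw\ge N-\sup|b|>0$, so $Lz<0$ in $Q$.
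Since $m$ and $\phi$ are bounded on $Q$ and $w\ge|x|$, the function $z$ attains
its maximum over $Q$. Suppose that this maximum is positive. As $z<0$ on the
faces $r=0$, $r=R$ and $t=t_0$, it is attained at a point with $0<r<R$ and
$t_0<t\le T$. There $z_x=z_r=0$, $z_{rr}\le0$ and $z_t\ge0$, so $Lz\ge0$,
a contradiction.

Hence $z\le0$, and $\varepsilon\to0$ gives $|m|\le\phi$ in $Q$. Dividing by $r$
and letting $r\to0$, we get $|u(x,t)|\le\phi_r(0,t)$.
\end{proof}

One choice of $\phi$ now takes us from $L^p$ to $L^\infty$.

\begin{theorem}\label{sup}
Let $1\le p<\infty$, and suppose that $\nm{t}{p}\le U$ on $[t_0,T]$. Then, for
$t_0\le t\le T$,
\begin{equation}\label{finite}
\nm{t}{\infty}\le e^{1/p}\Bigl[\Bigl(\frac{p\beta}{4}\Bigr)^{1/p}U
+e^{-\beta^2(t-t_0)/4}\,\nm{t_0}{\infty}\Bigr].
\end{equation}
\end{theorem}

\begin{proof}
Let $h(t)$ be the expression in square brackets, and take
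\[
R=\frac{2}{p\beta},\qquad \psi(r)=r\,e^{-\beta r/2},\qquad
\phi(r,t)=e^{1/p}\,h(t)\,\psi(r).
\]
On $[0,R]$ we have $\beta r/2\le1/p\le1$, and
\begin{equation}\label{psi}
\psi'=\Bigl(1-\frac{\beta r}{2}\Bigr)e^{-\beta r/2}\ge0,\qquad
\psi''+\beta\psi'=-\frac{\beta^2}{4}\,\psi,\qquad
e^{1/p}\psi\ge r .
\end{equation}
Since $h\ge0$ and $h'\ge-\beta^2h/4$, the first two relations give
\eqref{super}. The third gives $\phi\ge r\,h(t)$. Therefore
\[
|m(x,r,t_0)|\le r\,\nm{t_0}{\infty}\le\phi(r,t_0)
\]
and, by H\"older's inequality,
\[
|m(x,R,t)|\le\frac12\,(2R)^{1-1/p}\,U
=R\Bigl(\frac{p\beta}{4}\Bigr)^{1/p}U\le\phi(R,t).
\]
Theorem~\ref{comp} yields $\nm{t}{\infty}\le\phi_r(0,t)=e^{1/p}h(t)$.
\end{proof}

\begin{remark}[global existence]
For completeness, we note that Theorem~\ref{comp} also excludes blow-up.
Take $\beta>\sup|b|$, $R=2/\beta$, $M=\sup_{t_0\le t\le T}\nm{t}{\infty}$ and
\[
\phi=e\,\bigl(\nm{t_0}{\infty}+3\beta^2M(t-t_0)\bigr)\,\psi(r)+Mr^3/R^2 .
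\]
By \eqref{psi} with $p=1$,
\[
\phi_{rr}+\beta|\phi_r|\le M(6r+3\beta r^2)/R^2\le3\beta^2Mr\le\phi_t,
\]
while $\phi(r,t_0)\ge r\,\nm{t_0}{\infty}$ and $\phi(R,t)\ge MR$. Thus
$M\le e\,\nm{t_0}{\infty}+3e\beta^2(T-t_0)M$. So the supnorm grows by a factor
of at most $2e$ on any time interval of length at most $1/(6e\beta^2)$, and the
usual local existence theory (see \cite[Ch.~6]{S}) continues $u$ to all $t>0$.
\end{remark}

\section{Large time estimates}

\begin{proof}[Proof of the Main Theorem]
We may assume $\U_p<\infty$. Given $\beta>\B$ and $U>\U_p$, choose $t_0>0$ such
that $B(t)\le\beta$ and $\nm{t}{p}\le U$ for all $t\ge t_0$. Then
\eqref{finite} holds for all $t\ge t_0$, and so
\[
\limsup_{t\to\infty}\nm{t}{\infty}\le(ep\beta/4)^{1/p}\,U .
\]
Letting $\beta\downarrow\B$ and $U\downarrow\U_p$ gives \eqref{new}, including
the case $\B=0$.
\end{proof}

The best constant in \eqref{old} was left open in \cite{BOZ}. The next result,
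a supplement to the Main Theorem, determines it for $p=1$ and shows that
\eqref{new} is within a factor $(e/2)^{1/p}$ of optimal for every $p$.

\begin{theorem}\label{sharp}
Let $K(p)$ be the least constant that can replace $(ep/4)^{1/p}$ in
\eqref{new} for all problems \eqref{P} with $p_0\le p$. Then
$K(p)\ge(p/2)^{1/p}$, and $K(1)=1/2$.
\end{theorem}

\begin{proof}
For $k>0$, let $b=-\tanh kx$ and $u=(2\cosh kx)^{-1/k}$. Then $u_x=bu$, so $u$
is a stationary solution, and $\B=1$. Moreover $u(0)=2^{-1/k}$ and
$0<u\le e^{-|x|}$, whence $\U_p\le(2/p)^{1/p}$. Letting $k\to\infty$ gives the
lower bound.

Now let $p=1$, and take any solution with $\U_1<\infty$. Choose $\beta$, $U$,
$t_0$ as in the preceding proof. For arbitrary $R>0$, set
$\chi(r)=1-e^{-2\beta r}$, $\lambda=2\beta^2e^{-2\beta R}$ and
\[
\phi(r,t)=\frac U2\cdot\frac{1-e^{-\beta r}}{1-e^{-\beta R}}
+R\,\nm{t_0}{\infty}\,e^{-\lambda(t-t_0)}\,\frac{\chi(r)}{\chi(R)} .
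\]
Both terms are nondecreasing in $r$ and vanish at $r=0$. The first is
annihilated by $\partial_r^2+\beta\partial_r$, and
$\chi''+\beta\chi'=-2\beta^2e^{-2\beta r}\le-\lambda\chi$ on $[0,R]$.
Hence \eqref{super} holds. At $r=R$ we have $|m|\le U/2\le\phi$. At $t=t_0$ we
have $|m|\le r\,\nm{t_0}{\infty}\le\phi$, because $\chi$ is concave.
By Theorem~\ref{comp},
\[
\limsup_{t\to\infty}\nm{t}{\infty}\le\frac{\beta U}{2(1-e^{-\beta R})} .
\]
Letting $R\to\infty$, and then $\beta\downarrow\B$ and $U\downarrow\U_1$, we
get $K(1)\le1/2$.
\end{proof}

\section{Concluding remarks}

The $L^p$ norm enters Theorem~\ref{sup} only through the signed mass of $u$ in
intervals of the single length $4/(p\beta)$. No decay of $u$ as $|x|\to\infty$
is used, and no bound on $u_x$ or $b_x$. Consequently \eqref{new} also holds for
global solutions with a bounded $C^1$ speed $b(x,t,u)$, if $B(t)$ is computed
from $b(x,t,u(x,t),)$ at each time. Two questions are not settled here:
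\begin{itemize}
\item[(\emph a)] What is $K(p)$ for $p>1$? We have shown that
$p/2\le K(p)^p\le ep/4$.
\item[(\emph b)] The identity \eqref{L} relies on an interval having just two
endpoints. Does an equally short comparison argument give the $n$-dimensional
estimate stated in \cite[(3.12)]{BOZ} for solutions that change sign?
\end{itemize}

\end{document}
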